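\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\chara}{char}
\newcommand{\br}{\bar r}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\MM}{\mathfrak M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
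\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title{Gorenstein normal tangent cones and quasi-Gorenstein extended Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $I=I_Z$ be an integrally closed ideal of normal reduction number $r$ in a two-dimensional normal Gorenstein singularity. Okuma, Watanabe and Yoshida proved that if $\ol G(I)$ is Cohen-Macaulay, then it is Gorenstein exactly when $(r-1)Z^2+K_XZ=0$. We prove that, with no hypothesis on $\ol G(I)$, this equation holds exactly when the normalized extended Rees algebra is quasi-Gorenstein, and we give a version for Hilbert filtrations in any dimension. The equation alone makes $\ol G(I)$ Gorenstein if $r\le2$, if $r\le4$ and $\ol G(I)$ is reduced, or if $e_0(I)\le4$ and the characteristic is not $2$. All three bounds are sharp. Our examples answer a question of Heinzer, Kim and Ulrich in the negative.
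\end{abstract}

\maketitle

\section*{Introduction}

Unless we say otherwise, $(A,\m)$ is a non-regular excellent normal Gorenstein local domain of dimension two, containing an algebraically closed field $k\cong A/\m$. For an $\m$-primary integrally closed ideal $I$, we write $I=I_Z$ if $I\cO_X=\cO_X(-Z)$ for a cycle $Z$ on a resolution $X\to\Spec A$. We take the canonical divisor $K_X$ with exceptional support. Given a minimal reduction $Q$ of $I$, put
\begin{gather*}
\br(I)=\min\{r\mid \ol{I^{n+1}}=Q\ol{I^n}\text{ for all }n\ge r\},\\
\ol G(I)=\bigoplus_{n\ge0}\ol{I^n}/\ol{I^{n+1}},\qquad
\ol{\mathcal R'}(I)=\bigoplus_{n\in\Z}\ol{I^n}t^n .
\end{gather*}

Okuma, Watanabe and Yoshida \cite[Theorem 2.1]{OWY} proved the following. If $r=\br(I)\ge2$ and the normal tangent cone $\ol G(I)$ is Cohen-Macaulay, then it is Gorenstein if and only if
\begin{equation}\label{star}
(r-1)Z^2+K_XZ=0, \tag{$*$}
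\end{equation}
and in that case $\ell_A(A/I)\le p_g(A)+2-r$. For $r\le2$ the Cohen-Macaulay property is automatic. That case was treated in \cite{OWY6}, and in all dimensions in \cite{B+}.

\par\vspace{2mm}\noindent
{\bf Question.} What does \eqref{star} mean if $\ol G(I)$ is not assumed to be Cohen-Macaulay? Does it force $\ol G(I)$ to be Gorenstein?

\par\vspace{2mm}
Our main theorem answers the first part and gives a criterion with no hypothesis on $\ol G(I)$. Put $\lambda_n=\ell_A(A/\ol{I^n})$.

\par\vspace{3mm}\noindent
{\bf Theorem (see Theorems \ref{Main} and \ref{Gor}).}
Let $I=I_Z$ and $r=\br(I)$. The following conditions are equivalent:
\begin{enumerate}
\item $(r-1)Z^2+K_XZ=0$.
\item $\ol{\mathcal R'}(I)$ is quasi-Gorenstein.
\item For some integer $m$, the cycle $K_X+mZ$ is supported on the exceptional curves $E_i$ with $ZE_i=0$.
\end{enumerate}
They imply the sharp bound $\binom r2\ell_A(A/I)\le p_g(A)$. The ring $\ol G(I)$ is Gorenstein if and only if they hold and
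\[
\lambda_{r-1}=\lambda_n+\lambda_{r-1-n}+\tfrac12n(r-1-n)e_0(I)\qquad(1\le n\le\tfrac{r-1}2).
\]
Condition \eqref{star} alone suffices in each of the following cases:
\begin{enumerate}
\item[(a)] $r\le2$;
\item[(b)] $r\le4$ and $\ol G(I)$ is reduced;
\item[(c)] $e_0(I)\le4$ and $\chara k\ne2$.
\end{enumerate}

\par\vspace{3mm}
Behind this is a statement on Hilbert filtrations of Gorenstein local rings of any dimension (Theorem \ref{General}). It shows in particular that a Cohen-Macaulay associated graded ring is Gorenstein if and only if $2e_1=re_0$, for every value of $r$. Two of its ingredients are known. The inequality in it is due, for normal filtrations, to Polini, Ulrich and Vasconcelos \cite{PUV}. The description of the canonical module by a conductor is that of Heinzer, Kim and Ulrich \cite{HKU05,HKU11}. See also \cite{TW} for dualizing modules of filtered blowing-ups, and \cite{Endo} for another criterion for quasi-Gorensteinness.

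The second part of the Question has a negative answer, and none of the bounds in (a), (b), (c) can be raised.

\par\vspace{3mm}\noindent
{\bf Theorem (see Theorems \ref{Hyp}, \ref{HypMax}, \ref{Ab} and \ref{Five}).}
There are pairs $(A,I)$ of each of the following kinds for which \eqref{star} holds but $\ol G(I)$ is not Cohen-Macaulay.
\begin{enumerate}
\item $A$ is a hypersurface and $I$ is normal, for every $r\ge3$ and every $k$.
\item $A$ is a hypersurface and $I=\m$, for every $r\ge20$, if $\chara k\ne2$.
\item $I=\m$, for every $r\ge3$, if $\chara k\ne2$. For $r\ge5$, the ring $\ol G(\m)$ can be taken to be a domain.
\item $I=\m$ and $e_0(\m)=5$, if $\chara k=0$.
\end{enumerate}

\par\vspace{3mm}
These examples settle three other questions, all negatively.
\begin{itemize}
\item Heinzer, Kim and Ulrich \cite[Question 4.11]{HKU05} asked whether a quasi-Gorenstein algebra $A[It,t^{-1}]$ is Gorenstein when $A$ is Gorenstein and $I$ is $\m$-primary. This is true in dimension one and in several special cases, and was known to fail for ideals that are not $\m$-primary; see \cite{Kim}. By (1) it fails for two-dimensional hypersurfaces.
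\item Question (c) in the introduction of \cite{B+} asks whether $\ol G(\m)$ is Cohen-Macaulay for every reduced hypersurface. It is answered by (2).
\item Kim \cite[Question 1.2]{Kim} asked whether the tangent cone of a Cohen-Macaulay local ring is Cohen-Macaulay if it is a domain. Corollary \ref{Dom} deduces a counterexample from (3).
\end{itemize}

\section{Preliminaries}

\subsection{Hilbert filtrations}
In this subsection, $A$ is any Gorenstein local ring of dimension $d\ge1$. Let $\cF=\{F_n\}_{n\in\Z}$ be a descending multiplicative filtration by ideals, with $F_n=A$ for $n\le0$ and $F_1\ne A$. We assume that $F_{n+1}=QF_n$ for $n\gg0$, for a parameter ideal $Q=(a_1,\dots,a_d)\subset F_1$. Every Hilbert filtration has such a $Q$ if $A/\m$ is infinite. Put
\[
u=t^{-1},\qquad T=A[Qt,u]\subset S=\bigoplus_{n\in\Z}F_nt^n,\qquad G=S/uS,
\]
and
\begin{align*}
r&=\min\{j\ge0\mid F_{n+1}=QF_n\text{ for all }n\ge j\},\\
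s&=\min\{j\ge0\mid F_{n+j}\subset Q^n\text{ for all }n\ge1\}=\min\{j\ge0\mid u^jS\subset T\}.
\end{align*}
Clearly $s\le r$. The Hilbert coefficients are defined by
\[
\ell_A(A/F_n)=e_0\binom{n+d-1}{d}-e_1\binom{n+d-2}{d-1}+\cdots\qquad(n\gg0).
\]

The ring $T\cong A[X_1,\dots,X_d,u]/(uX_i-a_i)$ is Gorenstein, $S$ is finite over $T$, and $S_u=T_u$. Hence the conductor $\fc=T:S\cong\Hom_T(S,T)$ is a graded canonical module of $S$, up to a shift. We call $S$ \emph{quasi-Gorenstein} if $\fc$ is isomorphic to a shift of $S$. Thus $G$ is Gorenstein if and only if $G$ is Cohen-Macaulay and $S$ is quasi-Gorenstein.

If $G$ is Cohen-Macaulay, then $Q\cap F_{n+1}=QF_n$ for all $n\ge0$ by the Valabrega-Valla criterion \cite[Proposition 3.5]{HM}. In that case $s=r$.

\subsection{Riemann-Roch formula, vanishing and duality}
We return to the setting of the Introduction and take $F_n=\ol{I^n}=H^0(X,\cO_X(-nZ))$. Then $S=\ol{\mathcal R'}(I)$ is a normal domain, and $G=\ol G(I)$ is unmixed. Since $A$ is not regular, $I\ne Q$ by \cite{Goto}, so $r\ge s\ge1$. Put $q(nI)=h^1(\cO_X(-nZ))$, and let $q(\infty I)$ be its value for $n\gg0$. We use the following known results.

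\begin{thm}\label{Known}
Let $n\ge0$.
\begin{enumerate}
\item \textup{(Kato \cite{Kato}; see \cite[\S1]{OWY} for any characteristic.)}
\[
\lambda_n+q(nI)=p_g(A)-(n^2Z^2+nK_XZ)/2 .
\]
\item \textup{(\cite{Gi,Lip})} $H^1(X,\cO_X(K_X-nZ))=0$.
\item \textup{(Huneke, Itoh \cite{It})} $Q^n\cap\ol{I^{n+1}}=Q^nI$.
\item \textup{(\cite{Lip})} Let $V$ be a Cohen-Macaulay scheme of dimension $e$, proper and birational over a Gorenstein local domain, with closed fiber $E$. For an invertible sheaf $L$, the module $H^i_E(V,L)$ is the Matlis dual of $H^{e-i}(V,\omega_V\otimes L^{-1})$.
\end{enumerate}
\end{thm}

By (1) we have $e_0=-Z^2$ and $2e_1=e_0+K_XZ$. Therefore
\begin{equation}\label{dict}
(r-1)Z^2+K_XZ=2e_1-re_0 .
\end{equation}

\subsection{Local cohomology of normal tangent cones}
Let $Y\to\Spec A$ be the normalized blow-up of $I$, with $\cO_Y(n)=(I\cO_Y)^n$, and let $U=\Spec A\setminus\{\m\}$. The morphism $\sigma\colon X\to Y$ contracts exactly the curves $E_i$ with $ZE_i=0$. Let $\MM$ be the graded maximal ideal of $S$, and put $M_n=[H^2_\MM(S)]_n$. As $S$ is normal of dimension three, $G$ is Cohen-Macaulay if and only if $M_n=0$ for all $n$.

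\begin{lem}\label{Mn}
\begin{enumerate}
\item $M_n=\Ker\big(H^1(\cO_Y(n))\to H^1(\cO_U)\big)$, and $M_n=0$ for $n\le0$.
\item For $n\ge1$,
\[
M_n=\Ker\big(H^1(\cO_Y(n))\to H^1(\cO_Y)\big)\cong\Coker\big(A\to H^0(\cO_Y/\cO_Y(n))\big).
\]
\item $q(nI)=h^1(\cO_Y(n))+q(\infty I)$ for $n\ge0$, and $q(\infty I)=\ell(R^1\sigma_*\cO_X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $Q=(a,b)$ and $J=(at,bt)S$. Since $\MM=\sqrt{J+uS}$ and $S_u=A[t,t^{-1}]$, we have an exact sequence
\[
0=H^1_J(S_u)\to H^2_\MM(S)\to H^2_J(S)\to H^2_J(S_u).
\]
In degree $n$, the last map is $H^1(\cO_Y(n))\to H^1(\cO_U)$. The Leray spectral sequence gives
\[
0\to H^1(\cO_Y(n))\to H^1(\cO_X(-nZ))\to H^0(R^1\sigma_*\cO_X\otimes\cO_Y(n))\to0,
\]
which proves (3). For $n\le0$, Theorem \ref{Known}(2),(4) give $H^1_E(\cO_X(-nZ))=0$, so $H^1(\cO_X(-nZ))$ injects into $H^1(\cO_U)$. This proves (1). Finally, (2) follows from (1) and $M_0=0$.
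\end{proof}

\section{Gorensteinness of associated graded rings in any dimension}

In this section we work in the setting of Subsection 1.1.

\begin{thm}\label{General}
We have $2e_1\le se_0\le re_0$, and the following hold.
\begin{enumerate}
\item $S$ is quasi-Gorenstein if and only if $G$ is unmixed and $2e_1=se_0$. In this case $\fc=u^sS$.
\item $G$ is Gorenstein if and only if it is Cohen-Macaulay and $2e_1=re_0$.
\item Suppose that $A$ contains a field of characteristic $\ne2$ and that $e_0\le4$. If $S$ is quasi-Gorenstein, then $G$ is Gorenstein.
\end{enumerate}
\end{thm}

Put $\p=(\m,u)T=\sqrt{uT}$. Note that $G$ is unmixed exactly when $\Ass_TG=\{\p\}$.

\begin{lem}\label{Length}
$\ell_{T_\p}\big((\fc/u^sS)_\p\big)=se_0-2e_1$.
\end{lem}

\begin{proof}
The ring $T/\p$ is a polynomial ring in $d$ variables over $A/\m$. By a prime filtration, any finitely generated graded $T$-module $N$ killed by a power of $u$ satisfies
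\[
\ell_A(N_n)=\ell(N_\p)\frac{n^{d-1}}{(d-1)!}+O(n^{d-2}).
\]
Apply this to $G$ and to $S/T=\bigoplus F_n/Q^n$. Since $\ell_A(A/Q^n)=e_0\binom{n+d-1}d$, we get $\ell(G_\p)=e_0$ and $\ell((S/T)_\p)=e_1$.

The ring $T_\p$ is Gorenstein of dimension one, and $S_\p$ is a maximal Cohen-Macaulay module over it. Hence $(T/\fc)_\p\cong\Ext^1_{T_\p}((S/T)_\p,T_\p)$, which has length $e_1$. Thus $\ell((S/\fc)_\p)=2e_1$, whereas $\ell((S/u^sS)_\p)=se_0$.
\end{proof}

The next lemma refines, by means of a bilinear form, the splitting argument of Huneke \cite{Hu}.

\begin{lem}\label{Form}
Let $B$ be a complete regular local ring with algebraically closed residue field of characteristic $\ne2$. Let $N$ be a finite $B$-module of rank at most $2$, with a symmetric bilinear form $\beta$ inducing $N\cong\Hom_B(N,B)$. Then $N$ is free.
\end{lem}

\begin{proof}
The module $N$ is reflexive and $B$ is factorial, so we may assume that the rank is $2$. The isomorphism $(\wedge^2N)^{**}\cong B$ gives an alternating form $\alpha$ on $N$. It induces $N\cong N^*$, because it does so in codimension one.

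Define an automorphism $\theta$ of $N$ by $\beta(x,y)=\alpha(\theta x,y)$. Then
\[
\operatorname{tr}(\theta)\alpha(x,y)=\alpha(\theta x,y)+\alpha(x,\theta y)=\beta(x,y)-\beta(y,x)=0 .
\]
So $\theta^2=-\det\theta$. This is a unit of $B$, and hence equals $c^2$ for a unit $c$. The idempotents $(1\pm\theta/c)/2$ split $N$ into two reflexive modules of rank one, and these are free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
The inequality follows from Lemma \ref{Length}.

(1) Suppose that $G$ is unmixed and $2e_1=se_0$. The module $\fc/u^sS\subset S/u^sS$ has no associated prime other than $\p$, and it vanishes at $\p$. So $\fc=u^sS$.

Conversely, suppose $\fc=\gamma S$ with $\gamma$ homogeneous. Since $\gamma$ is a unit of $S_u$, we may take $\gamma=u^j$, and then $j=s$ by the definition of $s$. So $2e_1=se_0$ by Lemma \ref{Length}. Up to a shift, $G\cong\fc/u\fc\subset\Hom_T(S,T/uT)$, so $\Ass_TG=\{\p\}$.

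(2) If $G$ is Cohen-Macaulay, then it is unmixed and $s=r$. Now apply (1).

(3) After a flat local extension, we may assume that $A$ is complete with an algebraically closed coefficient field $k$. If $s=0$, then $S=T$ is Gorenstein, so let $s\ge1$. The ring $A$ is free of rank $e_0$ over $A_0=k[[a_1,\dots,a_d]]$. Put $B=A_0[a_1t,\dots,a_dt,u]$, so that $T=A\otimes_{A_0}B$.

Let $\tau_0$ generate the $T$-module $\Hom_B(T,B)$. Since $\fc=u^sS$, the map $\tau(x)=\tau_0(u^sx)$ freely generates the $S$-module $\Hom_B(S,B)$, and $\tau(1)\in uB$. Now complete at the graded maximal ideal of $B$. Then $\widehat B=k[[X_1,\dots,X_d,u]]$, and $\tau(xy)$ is a perfect symmetric form on $\widehat S$.

A regular ring containing a field is a direct summand of each of its finite extensions \cite{Ho}. Hence $\tau(y)=1$ for some $y\in\widehat S$. The Gram determinant of $1,y$ is $\tau(1)\tau(y^2)-1$, a unit. Therefore $\widehat S=\widehat B^2\oplus N$, where the orthogonal complement $N$ has rank $e_0-2\le2$ and carries a perfect form. By Lemma \ref{Form}, $\widehat S$ is free over $\widehat B$. So $G$ is Cohen-Macaulay, and thus Gorenstein.
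\end{proof}

\section{Gorensteinness of normal tangent cones}

From now on $\dim A=2$, and we use the notation of Subsections 1.2 and 1.3. For $0\le n\le r-1$, put
\[
\delta_n=\lambda_{r-1}-\lambda_n-\lambda_{r-1-n}-\tfrac12n(r-1-n)e_0 .
\]
Note that $\delta_n=\delta_{r-1-n}$.

\begin{thm}\label{Main}
Let $I=I_Z$ and $r=\br(I)$. Then $(r-1)Z^2+K_XZ\le0$, and the following conditions are equivalent:
\begin{enumerate}
\item $(r-1)Z^2+K_XZ=0$.
\item $\ol{\mathcal R'}(I)$ is quasi-Gorenstein.
\item For some integer $m$, the cycle $K_X+mZ$ is supported on the exceptional curves $E_i$ with $ZE_i=0$.
\end{enumerate}
If they hold, then $m=r-1$, and we have:
\begin{enumerate}
\item[(i)] $\ell_A(M_n)=\delta_n$ for $1\le n\le r-2$, and $M_n=0$ for all other $n$.
\item[(ii)] $\binom r2\ell_A(A/I)\le\lambda_{r-1}=p_g(A)-q(\infty I)$.
\item[(iii)] If $r\ge2$, then $\br(\ol{I^{r-1}})=2$ and $\ol G(\ol{I^{r-1}})$ is Gorenstein.
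\end{enumerate}
\end{thm}

\begin{proof}
The inequality and $(1)\Rightarrow(2)$ follow from \eqref{dict} and Theorem \ref{General}.

$(2)\Leftrightarrow(3)$: The scheme $Y_0=\Proj A[Qt]$ is a divisor of degree one in $\PP^1_A$, so $\omega_{Y_0}=\cO_{Y_0}(-1)$. The morphism $Y\to Y_0$ is finite and birational. Hence $\omega_Y=\widetilde{\fc}(-1)$, where $\widetilde\fc$ is the ideal sheaf defined by $\fc$.

As $K_Y=\sigma_*K_X$, condition (3) says that $\omega_Y=\cO_Y(m)$, that is, $\widetilde\fc=\cO_Y(m+1)$. Both $\fc$ and $u^{m+1}S$ are divisorial with support in $V(u)$, and the minimal primes of $uS$ correspond to the exceptional curves of $Y$. So (3) is equivalent to $\fc=u^{m+1}S$. By Theorem \ref{General}(1), this means that (2) holds and $m=s-1$.

$(2)\Rightarrow(1)$: We have $2e_1=se_0$, so it suffices to show $r\le s$. By Lemma \ref{Mn}(1), for each $n\in\Z$ there is an exact sequence
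\[
0\to A/F_n\to H^1_E(Y,\cO_Y(n))\to M_n\to0 .
\]
Since $\omega_Y=\cO_Y(s-1)$, duality gives
\begin{equation}\label{dual}
h^1(\cO_Y(s-1-n))=\lambda_n+\ell_A(M_n).
\end{equation}
Taking $n\le0$, we find that $H^1(\cO_Y(j))=0$ for $j\ge s-1$. The Koszul sequence
\[
0\to\cO_Y(n-1)\to\cO_Y(n)^{2}\to\cO_Y(n+1)\to0
\]
on the generators of $Q$ then shows that $F_{n+1}=QF_n$ for $n\ge s$. Thus $r=s$ and $m=r-1$.

(i) We have $M_n=0$ for $n\le0$, and $M_n\subset H^1(\cO_Y(n))=0$ for $n\ge r-1$. Let $0\le n\le r-1$. Combining \eqref{dual}, Lemma \ref{Mn}(3), Kato's formula and $K_XZ=(r-1)e_0$, we obtain
\[
\ell_A(M_n)=p_g(A)-q(\infty I)-\lambda_n-\lambda_{r-1-n}-\tfrac12n(r-1-n)e_0 .
\]
The case $n=0$ gives $\lambda_{r-1}=p_g(A)-q(\infty I)$, and (i) follows.

(ii) By Theorem \ref{Known}(3), the module $Q^n/IQ^n\cong(A/I)^{n+1}$ embeds in $F_n/F_{n+1}$. Sum over $0\le n\le r-2$.

(iii) The cycle $(r-1)Z$ satisfies (3) with $m=1$. So its ideal has normal reduction number $2$, and (i) applied to it shows that its normal tangent cone is Cohen-Macaulay.
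\end{proof}

\begin{thm}\label{Gor}
$\ol G(I)$ is Gorenstein if and only if \eqref{star} holds and $\delta_n=0$ for $1\le n\le(r-1)/2$. In each of the following cases, it is Gorenstein if and only if \eqref{star} holds:
\begin{enumerate}
\item[(a)] $r\le2$;
\item[(b)] $r\le4$ and $\ol G(I)$ is reduced;
\item[(c)] $e_0(I)\le4$ and $\chara k\ne2$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion and (a) follow from Theorem \ref{Main}(i) and the symmetry of $\delta_n$. In case (b) we need only $M_1=0$. The subscheme of $Y$ defined by $\cO_Y(1)$ is $\Proj\ol G(I)$, which is reduced and connected. Its global functions are therefore constant, and Lemma \ref{Mn}(2) applies. Case (c) is Theorem \ref{General}(3).
\end{proof}

\begin{ex}
The bound in Theorem \ref{Main}(ii) is attained for every $r\ge2$ and every colength $l$. Let $\chara k=0$, and put
\[
A=k[[x,y,z]]/(x^2+y^{2rl}+z^{2r}),\qquad I=\ol{(y^l,z)} .
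\]
Give $x,y,z$ the weights $rl,1,l$. Then $\ol{I^n}$ consists of the elements of weight at least $nl$, so
\[
\ol G(I)\cong k[x,y,y',z]/(y^l,\ x^2+y'^{2r}+z^{2r}),
\]
with $x,y,y',z$ of degrees $r,0,1,1$. This ring is Gorenstein, $\br(I)=r$ and $\ell_A(A/I)=l$. The $a$-invariant for the above weights is $(r-1)l-1$. Counting monomials up to this weight gives $p_g(A)=\binom r2l$.
\end{ex}

We shall produce most of our examples by the following lemma.

\begin{lem}\label{Test}
Let $X$ be a resolution of $A$, where $A$ is not assumed to be Gorenstein. Let $Z>0$ be a cycle such that $\cO_X(-Z)$ is generated by global sections and $\omega_X\cong\cO_X(-mZ)$ for some $m\ge1$. Then $A$ is Gorenstein, $\br(I_Z)=m+1$, condition \eqref{star} holds, and
\[
M_n=\Ker\big(H^1(\cO_X(-nZ))\to H^1(\cO_X)\big)\qquad(n\ge1).
\]
\end{lem}

\begin{proof}
As $\omega_U$ is trivial, $A$ is Gorenstein. Then $K_X=-mZ$, and Theorem \ref{Main} applies. Theorem \ref{Known}(2) gives $q(\infty I)=0$, so $R^1\sigma_*\cO_X=0$. The last assertion is now Lemma \ref{Mn}(2).
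\end{proof}

\section{Normal tangent cones in hypersurfaces}

We give two families of hypersurfaces in which \eqref{star} does not imply that $\ol G(I)$ is Gorenstein.

\begin{thm}\label{Hyp}
Let $k$ be any algebraically closed field and let $r\ge3$. There are a normal hypersurface $A$ and a normal $\m$-primary ideal $I$ with $\br(I)=r$ such that \eqref{star} holds and $\ol G(I)$ is not Cohen-Macaulay. In particular, $A[It,t^{-1}]$ is a quasi-Gorenstein normal domain which is not Gorenstein.
\end{thm}

\begin{thm}\label{HypMax}
Let $\chara k\ne2$ and $r\ge20$. Put
\[
\Psi_0=\prod_{\epsilon,\epsilon'\in\{\pm1\}}\big(xy-z^3+\epsilon x^2z^2+\epsilon'y^4z^{r-17}\big),
\]
and let $\Psi$ be the sum of $\Psi_0$ and general forms of degrees $2r$ and $2r+1$. Then $A=k[[x,y,z]]/(\Psi)$ is normal, $\br(\m)=r$, condition \eqref{star} holds for $\m$, and $\ol G(\m)$ is not Cohen-Macaulay.
\end{thm}

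For Theorem \ref{Hyp}, we start from a normal ideal of a three-dimensional regular ring whose Rees algebra is not Cohen-Macaulay (compare \cite{HH}), and cut by a twisted anticanonical divisor.

Let $P=k[x,y,z]$ and $\n=(x,y,z)$. Choose forms $f,g$ of degrees $19$ and $11$ whose curves meet transversally in a set $\Delta\subset\PP^2$. Put
\[
\fa=f\n^{19}+g^2\n^{16}+g\n^{28}+\n^{40}.
\]
Let $\cX_0=\Spec_{\PP^2}\bigoplus_{i\ge0}\cO(i)$ be the blow-up of $\Spec P$ at $\n$. Let $\tau\in H^0(\cX_0,\cO(-1))$ define the exceptional plane, which contains $\Delta$. Regard $f$ and $g$ as sections of $\cO(19)$ and $\cO(11)$ on $\cX_0$. Then $f,g,\tau$ are local coordinates at each point of $\Delta$. Define ideal sheaves
\[
\cI=(f,g,\tau),\qquad\cJ=(f)+(g,\tau)^2,
\]
and let $\phi\colon\cX\to\cX_0$ be the blow-up of $\cI\cJ$.

The morphism $\phi$ is the blow-up of $\Delta$, followed by the blow-up of the line $f=0$ in each new plane. So $\cX$ is smooth and $H^i(\cO_\cX)=0$ for $i>0$. Let $D_1$ be the total transform of the first exceptional divisor and $D_2$ the second one. Then
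\[
\cI\cO_\cX=\cO(-D_1),\qquad\cJ\cO_\cX=\cO(-D_1-D_2),\qquad K_{\cX/\cX_0}=2D_1+D_2 .
\]
Hence
\[
\cO(-K_\cX)=\cI\cJ\cO_\cX(2),\qquad \cO(-\cZ):=\fa\cO_\cX=\cJ\cO_\cX(38).
\]

\begin{lem}\label{Amb}
\begin{enumerate}
\item $H^0(\cO(-n\cZ))=\fa^n$ for $n\ge1$.
\item $H^1(\cO(-\cZ))\ne0$.
\item $H^1(\cO(K_\cX+j\cZ))=0$ for $j\ge-1$.
\item $\cO(-K_\cX-m\cZ)$ is very ample for $m\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $\cJ^n$ consists of the functions of weight at least $2n$, where $f,g,\tau$ have weights $2,1,1$. So it is integrally closed, and $\phi_*\cO(-n\cZ)=\cJ^n(38n)$. The direct image of this sheaf on $\PP^2$ is
\[
\bigoplus_{i\ge0}\widetilde{J_{2n-i}}(38n+i),\qquad J_j=(f^\alpha g^\beta\mid2\alpha+\beta\ge j)\subset P .
\]
Each $J_j$ is saturated, because $P$ is flat over $k[f,g]$.

(1) We have
\[
\fa^n=\sum_{2\alpha+\beta\le2n}f^\alpha g^\beta\n^{40n-21\alpha-12\beta}.
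\]
For $0\le j\le2n$, the ideal $J_j$ is generated by the $f^\alpha g^\beta$ with $j\le2\alpha+\beta\le2n$. So its part of degree $40n-j$ lies in $\fa^n$, as does $\n^{40n}$. This gives $H^0(\cO(-n\cZ))\subset\fa^n$, and the reverse inclusion is clear.

(2) The module $H^1(\cO(-\cZ))$ contains $H^1(\PP^2,\widetilde{J_2}(38))$, where $J_2=(f,g^2)$. The sequence
\[
0\to\cO(-3)\to\cO(19)\oplus\cO(16)\to\widetilde{J_2}(38)\to0
\]
shows that this space has dimension one.

(3) Let $j\ge0$. By duality we must show that $H^2_E(\cO(-j\cZ))=0$, where $E$ is the fiber over $\n$. Since $H^2_\n(P)=0$, this module embeds in $H^2(\cO(-j\cZ))$. The latter vanishes, because $\cO(-j\cZ)$ is generated by global sections, $H^2(\cO_\cX)=0$, and the fibers have dimension at most two.

For $j=-1$ we have $\cO(K_\cX-\cZ)=\cO(D_1)\otimes\cO(36)$. Here $R\phi_*\cO(D_1)=\cO_{\cX_0}$ and $H^1(\cX_0,\cO(36))=0$.

(4) The sheaf is $\cI\cJ^{m+1}\cO_\cX(38m+2)$, and
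\[
\cI\cJ^{m+1}=(f^{m+2})+(g,\tau)\cJ^{m+1}.
\]
These generators have degrees at most $19(m+2)$ and $11+22(m+1)$. For $m\ge2$, both numbers are at most $38m+1$. So $\cI\cJ^{m+1}(38m+1)$ is generated by global sections, which embed $\cX$ in some $\cX_0\times\PP^N$. Since $\cO(1)$ is very ample on the quasi-projective variety $\cX_0$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hyp}]
Put $m=r-1$. By Lemma \ref{Amb}(4) and Bertini's theorem, there is a section $\Phi\in H^0(\cO(-K_\cX-m\cZ))\subset P$ whose zero divisor $X$ is smooth and has no exceptional component. Localize everything at $\n$.

The hypersurface $A=P_\n/(\Phi)$ has an isolated singularity, so it is normal, and $X$ is a resolution of it. Put $Z=\cZ|_X$ and $I=I_Z$. By adjunction, $\omega_X\cong\cO_X(-mZ)$. Lemma \ref{Test} shows that $\br(I)=r$ and that \eqref{star} holds.

Consider the exact sequences
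\[
0\to\cO_\cX(K_\cX+(m-n)\cZ)\xrightarrow{\ \Phi\ }\cO_\cX(-n\cZ)\to\cO_X(-nZ)\to0 .
\]
For $n\le r$, the first term has no $H^1$ by Lemma \ref{Amb}(3). So $\ol{I^n}=\fa^nA=I^n$ for $1\le n\le r$. For $n>r$ we have $\ol{I^n}=Q^{n-r}\ol{I^r}\subset I^n$. Thus $I$ is normal.

For the same reason, the nonzero module $H^1(\cO_\cX(-\cZ))$ embeds in $H^1(\cO_X(-Z))$. Its map to $H^1(\cO_X)$ factors through $H^1(\cO_\cX)=0$. Hence $M_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HypMax}]
By Bertini's theorem, $A$ has an isolated singularity, so it is normal. Put $a=x+y$ and $w=xy-z^3$. The ring $A$ is finite of degree $8$ over $k[[a,z]]$. Let $K$ be the completion of the fraction field of $k[[a,z]]$ for the order valuation $v$. We regard $\Psi$ and $\Psi_0$ as polynomials in $x$ over $k[a,z]$, and a prime denotes the derivative in $x$.

\emph{The roots.} Set $x=z\xi$ and divide a factor of $\Psi_0$ by $z^2$. Its reduction is $\xi(a/z-\xi)$, so the factor has two simple roots in $K$ of positive value. Using $w=-\epsilon x^2z^2-\epsilon'y^4z^{r-17}$ and $xy=z^3+w$, we find the following values at these roots:
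\[
\begin{array}{c|ccccc}
&x&y&x^2z^2&y^4z^{r-17}&w\\\hline
\text{type 1}&2&1&6&r-13&6\\
\text{type 2}&1&2&4&r-9&4
\end{array}
\]
At such a root, the derivative of the vanishing factor has value $1$. The other three factors equal $\pm2x^2z^2$, $\pm2y^4z^{r-17}$ and $\pm2(x^2z^2\pm y^4z^{r-17})$. So $\Psi_0'$ has value
\[
1+6+(r-13)+6=r\quad\text{or}\quad1+4+(r-9)+4=r,
\]
according to the type.

Hensel's lemma, applied to $\Psi/z^8$ as a polynomial in $\xi$, moves these eight roots to eight distinct roots $\rho$ of $\Psi$. They move by amounts of value at least $r$, and $v(\Psi'(\rho))=r$. The table remains valid for the new roots.

\emph{Condition \eqref{star}.} The eight roots give all the extensions of $v$ to the fraction field of $A$. Hence $Q=(a,z)$ is a reduction of $\m$, and
\[
F_n=\ol{\m^n}=\{h\in A\mid v(h(\rho))\ge n\text{ for all }\rho\}.
\]
Moreover, $Y$ is \'etale over the blow-up of $\Spec k[[a,z]]$ at the generic point of each exceptional curve. The generator $da\wedge dz/\Psi'$ of $\omega_A$ therefore has order $1-r$ along each of these curves, while $Z$ has coefficient $1$. So Theorem \ref{Main}(3) holds with $m=r-1$.

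\emph{Failure of the Cohen-Macaulay property.} The table shows that $w\in F_4$, $wy\in F_6$ and
\[
a\cdot wy-z^3w=w(w+y^2)\in F_8 .
\]
If $\ol G(\m)$ were Cohen-Macaulay, the initial forms of $a$ and $z^3$ would be a regular sequence. Then $w-ah\in F_5$ for some $h\in F_3$. A nonzero linear form has value $1$ at some root, so $h\in\m^2$.

Take roots $\rho,\rho'$ of type 2 with opposite signs $\epsilon$. Then
\[
w(\rho)-w(\rho')=(\rho-\rho')(a-\rho-\rho')
\]
has value $4$, and so $v(\rho-\rho')=3$. Since $h\in\m^2$, it follows that $ah(\rho)-ah(\rho')$ has value at least $5$. This contradicts $w-ah\in F_5$.
\end{proof}

\section{Maximal ideals with an irreducible exceptional curve}

We now show that the bounds in Theorem \ref{Gor}(b),(c) are sharp, and that the bound in (a) is sharp even for $I=\m$.

\begin{thm}\label{Ab}
Let $\chara k\ne2$ and $r\ge3$. There is a singularity $A$ with $\br(\m)=r$ such that \eqref{star} holds for $\m$ and $\ol G(\m)$ is not Cohen-Macaulay. If $r\ge5$, we can take $\ol G(\m)$ to be a domain.
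\end{thm}

\begin{thm}\label{Five}
Let $\chara k=0$. There is a singularity $A$ of multiplicity $5$ such that \eqref{star} holds for $\m$ and $\ol G(\m)$ is a domain which is not Cohen-Macaulay.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Ab}]
Let $D$ be a smooth ample curve on an abelian surface, and put $L=\cO(D)$. Recall that $H^1(L^i)=0$ for $i\ne0$, that $h^1(\cO)=2$, and that $L^i$ is generated for $i\ge2$ and very ample for $i\ge3$ \cite{Mum}.

Fix $c\ge2$. Let $\Sigma$ be the double cover $z^2=h$, where $h\in H^0(L^{2c})$ is general, and let $H$ be the pullback of $L$. Then $\Sigma$ is smooth, $\omega_\Sigma=H^c$, and $z\in H^0(H^c)$. The inverse image $C$ of $D$ is a smooth connected curve, defined by some $f\in H^0(H)$. Since
\[
H^1(H^i)=H^1(L^i)\oplus zH^1(L^{i-c}),
\]
this group is nonzero only for $i=0$ and $i=c$, and $z\colon H^1(\cO_\Sigma)\to H^1(H^c)$ is bijective.

Put $R=\bigoplus_{i\ge0}H^0(H^i)$ and $\cX=\Spec_\Sigma\bigoplus_{i\ge0}H^i$, and localize both at the vertex of $\Spec R$. The zero section $\Sigma\subset\cX$ is the closed fiber of the proper map $\cX\to\Spec R$, and $\omega_\cX\cong\cO(-(c+1)\Sigma)$.

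The function $\varphi=f+z$ has divisor $\Sigma+X$, where $X\cap\Sigma=C$ as schemes. Hence $X$ is regular. It is a resolution of the normal local domain $A=H^0(\cO_X)$, with exceptional curve $C$, and $H^0(\cO_X(-C))=\m$. By adjunction,
\[
\omega_X\cong\cO_X(-(c+2)C).
\]

Consider the exact sequences
\begin{equation}\label{seq}
0\to\cO_\cX(-(n-1)\Sigma)\xrightarrow{\ \varphi\ }\cO_\cX(-n\Sigma)\to\cO_X(-nC)\to0,
\end{equation}
and put $N_n=H^1(\cO_\cX(-n\Sigma))=\bigoplus_{i\ge n}H^1(H^i)$. Then
\[
N_0=H^1(\cO_\Sigma)\oplus H^1(H^c),\qquad N_1=N_2=H^1(H^c)\ne0 .
\]
The map $\varphi\colon N_0\to N_1$ is surjective with kernel $H^1(H^c)$, and $\varphi\colon N_1\to N_2$ is zero. So $N_2$ embeds in $H^1(\cO_X(-2C))$, while its image in $H^1(\cO_X(-C))$ is zero. In particular,
\begin{equation}\label{ker}
\Ker\big(H^1(\cO_X(-2C))\to H^1(\cO_X)\big)\ne0 .
\end{equation}

For $r\ge5$, take $D$ very ample, $c=r-3$ and $Z=C$. Then $\cO_X(-Z)$ is generated and $I_Z=\m$. Lemma \ref{Test} gives $\br(\m)=r$ and \eqref{star}, and $M_2\ne0$ by \eqref{ker}. The ring $\ol G(\m)\subset\bigoplus H^0(\cO_C(-nC))$ is a domain.

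For any $r\ge3$, take for $D$ a curve of genus two in its Jacobian, $c=2r-4$ and $Z=2C$. Then $\cO_X(-Z)$ is generated. Lemma \ref{Test} gives $\br(I_Z)=r$ and \eqref{star}, and $M_1\ne0$ by \eqref{ker}. It remains to show that $I_Z=\m$.

For $n=1,2$, the sequence \eqref{seq} identifies the cokernel of $R_{\ge n}\to H^0(\cO_X(-nC))$ with $\Ker(\varphi\colon N_{n-1}\to N_n)$. The natural map $N_1\to N_0$ identifies these two kernels. Hence $\m$ is the sum of $I_Z$ and the image of $R_1=kf$. But on $X$ we have $f=-z\in I_Z$.
\end{proof}

The next proof uses the Pfaffian description of Gorenstein covers of degree five; compare \cite{Ca}.

\begin{proof}[Proof of Theorem \ref{Five}]
Let $W\to\mathbb A^2$ be the blow-up of the origin, with exceptional curve $E$ and $\cO(1)=\cO(-E)$. Then $B=\bigoplus_{n\in\Z}H^0(\cO_W(n))=k[X_1,X_2,u]$. The module
\[
N=\Coker\big((X_1,X_2,u)\colon B\to B(1)^2\oplus B(-1)\big)
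\]
is reflexive and is not free at $(X_1,X_2,u)$. It defines a rank two bundle $V$ on $W$. Let $\cN$ be the bundle of traceless endomorphisms of $V$.

A reflexive module over a regular local ring is free if its endomorphism ring is free as a module \cite[Theorem 4.4]{AG}. Since $\End_B(N)=B\oplus\bigoplus_nH^0(\cN(n))$, the module $\bigoplus_nH^0(\cN(n))$ is not free at $(X_1,X_2,u)$.

Let $U_i$ be the irreducible representation of $\mathrm{PGL}_2$ of odd dimension $i$. Then $\wedge^2U_5=U_3\oplus U_7$. Let $\Gamma\subset\wedge^2U_5$ be the cone over the Grassmannian. It is Gorenstein of dimension $7$, is smooth off the vertex, and has $h$-vector $(1,3,1)$.

Every nonzero element of $U_3=\mathfrak{sl}_2$ acts on $U_5$ with rank $4$, so $\Gamma\cap U_3=0$. Thus the projection $\Gamma\to U_7$ is finite and flat of degree $5$. As $\mathrm{PGL}_2$ is linearly reductive and has no nontrivial characters, there are equivariant isomorphisms
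\[
k[\Gamma]\cong k[U_7]\otimes\big(k\oplus U_3(-1)\oplus k(-2)\big),\qquad\omega_{\Gamma/U_7}\cong k[\Gamma](2).
\]

Twist $\Gamma\to U_7$ by the $\mathrm{PGL}_2\times\mathbb G_m$-torsor attached to $\PP(V)$ and $\cO(j)$, where $j\gg0$. The rank seven bundle associated with $U_7$ is then generated by finitely many sections. Pulling back along a general linear combination of them, we get a cover $\pi\colon X\to W$ with
\[
\pi_*\cO_X=\cO\oplus\cN(-j)\oplus\cO(-2j),\qquad\omega_{X/W}=\pi^*\cO(2j).
\]
A general section avoids the vertex, which has codimension $7$. So generic smoothness shows that $X$ and $C=\pi^*E$ are smooth. For $j\gg0$ we have $h^0(\cO_C)=1$, so $C$ is connected.

Localize at the origin of $\mathbb A^2$. Then $X$ is a resolution of the normal local domain $A=H^0(\cO_X)$. The sheaf $\cO_X(-C)$ is generated, $I_C=\m$, $e_0(\m)=-C^2=5$, and $\ol G(\m)$ is a domain. Since $\omega_W=\cO(-1)$, we have $\omega_X\cong\cO_X(-(2j-1)C)$. So \eqref{star} holds by Lemma \ref{Test}.

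Finally, $S=\bigoplus_nH^0(\pi_*\cO_X(n))$ has the non-free $B$-module $\bigoplus_nH^0(\cN(n-j))$ as a direct summand. Hence $S$ is not Cohen-Macaulay.
\end{proof}

\begin{cor}\label{Dom}
There is a two-dimensional Gorenstein local ring whose tangent cone is a domain but is not Cohen-Macaulay.
\end{cor}

\begin{proof}
Take $A$, $C$ and $G=\ol G(\m)$ as in Theorem \ref{Five}. Choose elements $g_i\in\ol{\m^{d_i}}$ whose initial forms $g_i^*$ generate the $k$-algebra $G$. Each $G_n$ with $n\ge1$ is a linear system on $C$ without base points. So for a general choice, the $g_i^*$ have reduced and pairwise disjoint zero divisors.

The ring $A'=A[\{z_i\}]/(z_i^{d_i}-g_i)$ is local and Gorenstein. Filter it by
\[
F'_n=\sum_{0\le\alpha_i<d_i}\ol{\m^{n-|\alpha|}}\,z^\alpha .
\]
The associated graded ring is $G'=G[\{Z_i\}]/(Z_i^{d_i}-g_i^*)$. It is finite and free over $G$, so it is not Cohen-Macaulay. It is a domain by Eisenstein's criterion, applied in turn at a zero of each $g_i^*$. It is generated in degree one over $k$, so $F'_n$ is the $n$-th power of the maximal ideal of $A'$.
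\end{proof}

\begin{rem}
We do not know whether Theorem \ref{Gor}(c) holds in characteristic two. Nor do we claim that the bound $r\ge20$ in Theorem \ref{HypMax} is the least possible for maximal ideals of hypersurfaces.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AG} M.~Auslander and O.~Goldman, \emph{Maximal orders}, Trans. Amer. Math. Soc. \textbf{97} (1960), 1--24.
\bibitem{B+} M.~Bhat, S.~Dubey, S.~K.~Masuti, T.~Okuma, J.~K.~Verma, K.-i.~Watanabe and K.~Yoshida, \emph{On Gorensteinness of associated graded rings of filtrations}, arXiv:2404.14189.
\bibitem{Ca} G.~Casnati, \emph{Covers of algebraic varieties II. Covers of degree 5 and construction of surfaces}, J. Algebraic Geom. \textbf{5} (1996), 461--477.
\bibitem{Endo} N.~Endo, \emph{Quasi-Gorenstein extended Rees algebras associated with filtrations}, arXiv:2502.02168.
\bibitem{Gi} J.~Giraud, \emph{Improvement of Grauert-Riemenschneider's theorem for a normal surface}, Ann. Inst. Fourier \textbf{32} (1982), 13--23.
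\bibitem{Goto} S.~Goto, \emph{Integral closedness of complete-intersection ideals}, J. Algebra \textbf{108} (1987), 151--160.
\bibitem{HKU05} W.~Heinzer, M.-K.~Kim and B.~Ulrich, \emph{The Gorenstein and complete intersection properties of associated graded rings}, J. Pure Appl. Algebra \textbf{201} (2005), 264--283.
\bibitem{HKU11} W.~Heinzer, M.-K.~Kim and B.~Ulrich, \emph{The Cohen-Macaulay and Gorenstein properties of rings associated to filtrations}, Comm. Algebra \textbf{39} (2011), 3547--3580.
\bibitem{Ho} M.~Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.
\bibitem{HH} S.~Huckaba and C.~Huneke, \emph{Normal ideals in regular rings}, J. Reine Angew. Math. \textbf{510} (1999), 63--82.
\bibitem{HM} S.~Huckaba and T.~Marley, \emph{Hilbert coefficients and the depths of associated graded rings}, J. London Math. Soc. (2) \textbf{56} (1997), 64--76.
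\bibitem{Hu} C.~Huneke, \emph{A remark concerning multiplicities}, Proc. Amer. Math. Soc. \textbf{85} (1982), 331--332.
\bibitem{It} S.~Itoh, \emph{Integral closures of ideals generated by regular sequences}, J. Algebra \textbf{117} (1988), 390--401.
\bibitem{Kato} M.~Kato, \emph{Riemann-Roch theorem for strongly pseudoconvex manifolds of dimension 2}, Math. Ann. \textbf{222} (1976), 243--250.
\bibitem{Kim} Y.~Kim, \emph{Quasi-Gorensteinness of extended Rees algebras}, arXiv:1309.4019.
\bibitem{Lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.
\bibitem{Mum} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem{OWY6} T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{Gorensteinness for normal tangent cones of elliptic ideals}, arXiv:2302.07991.
\bibitem{OWY} T.~Okuma, K.-i.~Watanabe and K.~Yoshida, \emph{Gorenstein normal tangent cones of integrally closed ideals in two-dimensional normal singularities}, arXiv:2508.17642.
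\bibitem{PUV} C.~Polini, B.~Ulrich and W.~V.~Vasconcelos, \emph{Normalization of ideals and Brian\c con-Skoda numbers}, Math. Res. Lett. \textbf{12} (2005), 827--842.
\bibitem{TW} M.~Tomari and K.-i.~Watanabe, \emph{Filtered rings, filtered blowing-ups and normal two-dimensional singularities with ``star-shaped'' resolution}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989), 681--740.
\end{thebibliography}

\end{document}
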